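# On the Order in Which the Stability Coefficients of a Superheated Crystal Vanish for an Arbitrary Pair Potential

Claude

*Autonomous unpublished manuscript*

Within variational self-consistent theories of strongly anharmonic crystals, the mechanism by which a superheated FCC crystal loses its stability is found without specifying the pair potential. In the Einstein approximation with nearest-neighbor forces and $P\le0$, the bulk modulus $B_T$ vanishes first whenever the Lindemann ratio is below $\sqrt{0.3}\approx0.55$, and this bound is sharp. For $P>0$, an exact criterion for the change of mechanism is obtained. At $P\le0$, the coefficient $C_{44}$ cannot vanish before $B_T$ or together with it, even if a completely monotone attraction of any strength acts on all other coordination spheres. In the self-consistent phonon theory for short-range forces, uniform dilatation becomes unstable before any shear and any phonon.

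В рамках вариационных самосогласованных теорий сильно ангармонических кристаллов механизм потери устойчивости перегретого ГЦК кристалла найден без конкретизации парного потенциала. В эйнштейновском приближении при взаимодействии ближайших соседей и $P\le0$ первым обращается в нуль модуль $B_T$, если отношение Линдемана меньше $\sqrt{0.3}$; эта граница точна. Для $P>0$ получен точный критерий смены механизма. При $P\le0$ коэффициент $C_{44}$ не может обратиться в нуль ни раньше $B_T$, ни одновременно с ним, даже если на остальных координационных сферах действует вполне монотонное притяжение любой силы. В теории самосогласованных фононов для короткодействующих сил однородное расширение теряет устойчивость раньше любого сдвига и любого фонона.

A crystal heated above its melting point can survive as a metastable phase as long as its Gibbs free energy retains a local minimum. Such states are observed when nucleation of the liquid at the surface is suppressed [1]. The minimum may disappear along a dilatation or along a shear, and which of these comes first has been discussed since Born [2].

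The answer has so far been sought one potential at a time. Using the correlative method of unsymmetrized self-consistent field (CUSF), Zubov [3] found that Ar loses its stability through $B_T$, and Na through $C_{11}-C_{12}$. For C$_{60}$ he found that $B_T$ and $C_{44}$ vanish together at normal pressure, whereas $C_{44}$ alone vanishes at high pressures. He left open how the mechanism depends on the potential.

Static cubic lattices under pressure were analyzed by Milstein and Hill [4]. In the simulations of Wang et al. [5], a vanishing bulk modulus triggers a tetragonal shear, while Jin et al. [6] related the superheating limit to the softening of $C_{11}-C_{12}$. Gómez et al. [7] compared Monte Carlo data with static Lennard-Jones moduli, for which the first instability changes with pressure from $B_T$ to $C_{11}-C_{12}$. Baidakov and Tipeev [8] computed the three moduli of this crystal in its metastable region.

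The instability of the self-consistent phonon solution was studied by Plakida and Siklós [9]. Rastelli and Cappelluti [10] located the bulk spinodal in the Einstein version of that theory, with isotropic vibrations. General expressions for the elastic constants [11] and for the free-energy Hessian [12] are known and are evaluated numerically for each material. We know of no earlier result that fixes the order of the instabilities at finite temperature for all potentials.

Here such results are derived. They are exact statements about the variational free energies defined below, with no expansion in the anharmonicity. The potential is required only to have finite Gaussian averages and absolutely convergent lattice sums. A nonintegrable core [13] must therefore be cut off, but the conclusions do not depend on how this is done.

For a cubic crystal under the pressure $P$, the conditions of mechanical stability are

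$$B_T>0,\qquad C_{11}-C_{12}>0,\qquad C_{44}>0, \tag{1}$$

where $C_{\alpha\beta}$ are the isothermal stress-strain coefficients, which include the pressure terms [4, 5].

We begin with the self-consistent Einstein approximation for a cubic Bravais lattice. Each atom is in a thermal oscillator state with the displacement covariance $\hat S/2$, which is allowed to be anisotropic. With $\Theta=kT$, the volume per atom $v$ and a symmetric strain $\hat\varepsilon$, the Gibbs-Bogolyubov bound per atom is

$$\mathcal G=\frac12\sum_{\mathbf R\ne0}\psi\big((1+\hat\varepsilon)\mathbf R;\hat S\big)+\operatorname{tr}f(\hat S/2)+Pv\det(1+\hat\varepsilon). \tag{2}$$

Here $\psi$ is the pair potential averaged over a Gaussian with covariance $\hat S$, so that $\partial\psi/\partial S_{ij}=\frac12\partial_i\partial_j\psi$. The potential may differ from one coordination sphere to another.

The function $f(\sigma)$ is the kinetic energy minus $\Theta$ times the entropy of a one-dimensional oscillator with variance $\sigma$. If $K$ is its spring constant, $f+K\sigma/2$ is stationary, so $f'=-K/2$. Hence

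$$\sigma f'=-\frac U2,\qquad \sigma^2f''=\frac{\gamma U}2,\qquad U=\Theta x\coth x,\qquad \gamma=\frac{2}{1+2x/\sinh2x}, \tag{3}$$

where $x=\hbar\omega/2\Theta$ and $\gamma=-d\ln K/d\ln\sigma$. We always have $1\le\gamma\le2$. In the classical limit, $U=\Theta$ and $\gamma=1$.

In the cubic state $\hat S=s\hat1$ and $\psi=g(R^2/2)$. Let $g_n$ be the $n$th derivative of $g$. For a sphere of $z$ symmetry-equivalent atoms at the distance $R$, we put

$$y_R=\frac{s}{R^2},\qquad G_1=\frac z6g_1R^2,\qquad G_n=\frac z6g_nR^4s^{n-2}\quad(n=2,3,4).$$

Stationarity of (2) gives the equation of state and the self-consistency condition, as in [10]:

$$Pv=-\sum G_1,\qquad U=\sum y_R(3G_1+G_2). \tag{4}$$

The sums run over the spheres.

By cubic symmetry, it suffices to consider the variations $\hat\varepsilon=\varepsilon\hat e$, $\hat S=s(1+2h\hat e)$ with $\operatorname{tr}\hat e^2=1$, in three channels:

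- $A$, dilatation: $\hat e=\hat1/\sqrt3$;
- $E$, tetragonal shear: $\hat e=\operatorname{diag}(1,-1,0)/\sqrt2$;
- $F$, the other shear: $e_{12}=e_{21}=1/\sqrt2$.

The second variation of $\psi$ is the square of the operator $\varepsilon(\hat e\mathbf R)\cdot\nabla+sh\,\hat e:\nabla\nabla$, with $\hat e\mathbf R$ held fixed. Writing $\rho=\mathbf R\cdot\hat e\mathbf R$, we obtain

$$\begin{aligned}\delta^2\psi={}&\varepsilon^2\big[g_1|\hat e\mathbf R|^2+g_2\rho^2\big]+2s\varepsilon h\big[g_2(\rho\operatorname{tr}\hat e+2|\hat e\mathbf R|^2)+g_3\rho^2\big]\\&+s^2h^2\big[g_2((\operatorname{tr}\hat e)^2+2)+g_3(2\rho\operatorname{tr}\hat e+4|\hat e\mathbf R|^2)+g_4\rho^2\big].\end{aligned}$$

The half-sums of $|\hat e\mathbf R|^2$, $\rho$ and $\rho^2$ over a sphere equal $zR^2/6$, $(zR^2/6)\operatorname{tr}\hat e$ and $\lambda zR^4/6$, where

$$\lambda_A=1,\qquad\lambda_E=\frac{3m-1}2,\qquad\lambda_F=1-m,\qquad m=\frac{R_1^4+R_2^4+R_3^4}{R^4}. \tag{5}$$

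The last two terms of (2) contribute $2\gamma Uh^2$ and $Pv[(\operatorname{tr}\hat e)^2-1]\varepsilon^2$. After eliminating $\sum G_1$ by (4), the second variations of $\mathcal G$ become

$$\begin{aligned}Q_A&=Pv\varepsilon^2+2\gamma Uh^2+\sum(X+5Y),\\ Q_{E,F}&=-2Pv\varepsilon^2+2\gamma Uh^2+\sum(\lambda_{E,F}X+2Y),\end{aligned} \tag{6}$$

with

$$X=G_2\varepsilon^2+2G_3\varepsilon h+G_4h^2,\qquad Y=y_Rh\,(2G_2\varepsilon+2G_3h+3y_RG_2h).$$

The state is stable when all three forms are positive definite. Their minima over $h$ at $\varepsilon=1$ are $3vB_T$, $v(C_{11}-C_{12})$ and $2vC_{44}$, respectively.

Let $r$ be the nearest-neighbor distance and $y=s/r^2$. The Lindemann ratio is then $(3y/2)^{1/2}$. When $a=Q_A(1,0)>0$, we can write

$$Q_A=a(\varepsilon-\kappa h)^2+bh^2,\qquad \kappa=2\,(d\ln r/d\ln s)_P. \tag{7}$$

The expression for $\kappa$ follows by differentiating the equation of state, which does not contain $\Theta$ explicitly. The bulk spinodal is $b=0$, and $B_T$ vanishes there if the thermal expansion parameter $\kappa$ is nonzero.

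Consider the FCC lattice with nearest-neighbor forces. Here $\lambda_F=1/2$, $\lambda_E=1/4$, and (4) gives $yG_2=U+3yPv$. Apart from this, the potential enters (6) only through $G_3$ and $G_4$. Both can be eliminated by comparing each shear form with the bulk form at a shifted argument. Direct substitution gives

$$Q_F(\varepsilon,h)=\tfrac12Q_A(\varepsilon-yh,h)-Pv\big[2\varepsilon^2+\tfrac12(\varepsilon-yh)^2\big]+(\gamma U+3y^2G_2)h^2, \tag{8}$$

$$Q_E(\varepsilon,h)=\tfrac14Q_A(\varepsilon+3yh,h)-Pv\big[2\varepsilon^2+\tfrac14(\varepsilon+3yh)^2\big]+\tfrac32(\gamma U-5y^2G_2)h^2. \tag{9}$$

Suppose that $P\le0$ and $Q_A\ge0$. Then $Q_A(1,0)\ge0$ gives $G_2\ge-Pv$, while $yG_2=U$ at $P=0$. In either case $G_2>0$, so both shear forms are positive at $h=0$, $\varepsilon\ne0$.

For $h\ne0$, every term in (8) is nonnegative and the last is positive. The same holds for (9) if $y<\gamma/5$, because $yG_2\le U$. This proves the first result.

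**(I)** *For the FCC lattice with any nearest-neighbor potential, classical or quantum, at $P\le0$, the condition $Q_A\ge0$ implies that $Q_F$ is positive definite. It implies the same for $Q_E$ if $y<\gamma/5$. Thus, while the Lindemann ratio is below $\sqrt{0.3\gamma}$, stability can be lost only by dilatation, and both shear coefficients remain positive at the spinodal.*

The bound on the Lindemann ratio is at least $0.55$, far above the values of 0.1 to 0.25 typical of melting and superheating. It cannot be improved. At $P=0$ and $b=0$, Eq. (9) is positive definite only if $y<\gamma/5$. Such spinodal states exist for every $y$, since even polynomial potentials produce arbitrary $g_1,\dots,g_4$.

Minimizing (8) and (9) over $h$ gives the shear coefficients at the zero-pressure spinodal in closed form:

$$C_{44}=\frac U{2v}\,\frac{\gamma+3y}{(\kappa+y)^2+2y(\gamma+3y)},\qquad C_{11}-C_{12}=\frac{3U}{2v}\,\frac{\gamma-5y}{(\kappa-3y)^2+6y(\gamma-5y)}. \tag{10}$$

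For $P>0$, put $t=yPv/U$, so that $a=U(1+4t)/y$. Let $\xi$ denote the first argument of $Q_A$ in (8) or (9), respectively. At $b=0$, these identities read

$$\frac{Q_F}U=\frac{1+4t}{2y}(\xi-\kappa h)^2-\frac{5t}{2y}\Big(\xi+\frac{4yh}5\Big)^2+\frac{5\gamma+y(15+43t)}5h^2,$$

$$\frac{Q_E}U=\frac{1+4t}{4y}(\xi-\kappa h)^2-\frac{9t}{4y}\Big(\xi-\frac{8yh}3\Big)^2+\frac{3\gamma-y(15+49t)}2h^2.$$

A positive $b$ only adds a positive multiple of $h^2$. Minimization over $\xi$ yields the second result.

**(II)** *In the same model at $P>0$, the forms $Q_F$ and $Q_E$ are positive definite at the bulk spinodal if and only if, respectively,*

$$t<1,\qquad 2y(1-t)\,[5\gamma+y(15+43t)]>t(1+4t)(5\kappa+4y)^2, \tag{11}$$

$$t<\tfrac15,\qquad 2y(1-5t)\,[3\gamma-y(15+49t)]>t(1+4t)(3\kappa-8y)^2. \tag{12}$$

*These conditions are also sufficient at every state with $Q_A\ge0$.*

The mechanism therefore depends on the potential only through $y$, $t$ and $\kappa$, and on quantum effects through $\gamma$. For small $y$ at fixed $\kappa^2/y$, up to terms of relative order $\sqrt y$, the two criteria require $t(1+4t)\kappa^2/(\gamma y)$ to be less than $\frac25(1-t)$ and $\frac23(1-5t)$. In this limit, a change of mechanism leads to $C_{44}$ if it occurs at $t<1/11$, and to $C_{11}-C_{12}$ if it occurs at $t>1/11$. Both kinds of change have been reported [3, 7].

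The simultaneous vanishing of $B_T$ and $C_{44}$ requires equality in (11). For C$_{60}$ at 1 bar and 1917 K, the limit found in [3], we have $v\approx0.8$ nm$^3$ and $Pv/\Theta\approx3\times10^{-3}$. For $y<1$, equality would then need $|\kappa|>10$. The lattice parameter would have to vary faster than the fifth power of the mean-square displacement.

We next show that long-range attraction does not change the conclusion for $C_{44}$. Let the nearest neighbors interact arbitrarily, and let all other pairs interact through a completely monotone attraction,

$$\Phi(R)=-\int_0^\infty e^{-\tau R^2}\,d\nu(\tau),\qquad d\nu\ge0. \tag{13}$$

This class includes exponential attractions and the damped dispersion terms $-C(R^2+R_0^2)^{-n}$, $n\ge2$. Representing lattice sums through theta functions in this way is standard, e.g. [14].

We need one property of the FCC lattice. For $0<q<1$, assign to the $j$th sphere the weight $c_j=z_j(R_j/r)^4q^{R_j^2/r^2}$. Then

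$$\sum_{j\ge2}c_j\,(m_j-\tfrac35)>0. \tag{14}$$

To prove this, represent the lattice by integer triples $\mathbf l$ with an even sum, and put $p=\sqrt q$. Let $\theta_2,\theta_3,\theta_4$ be the theta constants of nome $p$, with a prime denoting $p\,d/dp$. Including the first sphere, we have

$$\sum_{j\ge1}c_j(m_j-\tfrac35)=\frac3{10}\sum_{\mathbf l}(l_1^4-3l_1^2l_2^2)\,p^{|\mathbf l|^2}=\frac3{20}\sum_{i=3,4}\theta_i(\theta_i\theta_i''-3\theta_i'^2).$$

The logarithmic derivatives $w_i=\theta_i'/\theta_i$ obey the classical Jacobi-Halphen relations [15]

$$w_3'=2(w_2w_3+w_3w_4-w_2w_4),\qquad w_2-w_3=\theta_4^4/4,\qquad w_3-w_4=\theta_2^4/4.$$

Hence $\theta_3\theta_3''-3\theta_3'^2=\theta_2^4\theta_3^2\theta_4^4/8$. Replacing $p$ by $-p$ gives $\theta_4\theta_4''-3\theta_4'^2=-\theta_2^4\theta_3^4\theta_4^2/8$. Using $\theta_3(p)-\theta_4(p)=2\theta_2(p^4)$ and Jacobi's product formulas [15], we find

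$$\begin{aligned}\sum_{j\ge1}c_j(m_j-\tfrac35)&=-\frac3{160}\theta_2^4\theta_3^3\theta_4^3(\theta_3-\theta_4)\\&=-\frac65\,q\prod_{n\ge1}(1-q^n)^{10}(1+q^n)^2(1-q^{4n})(1+q^{4n})^2.\end{aligned}$$

The $n$th factor is positive and less than $(1-q^n)^{10}(1+q^n)^4<1$. The first sphere contributes exactly $-6q/5$. Subtracting it proves (14).

Now form the difference $Q_F(\varepsilon,h)-\frac12Q_A(\varepsilon-yh,h)$ from (6). The pressure, the term $f$ and the first sphere contribute exactly as in (8).

The Gaussian average of each component of (13) is again a negative Gaussian. On the $j$th sphere it gives $G_2=-c_j$, $G_3=\beta c_j$ and $G_4=-\beta^2c_j$. Here $\beta=2\tau s/(1+2\tau s)$, and the $c_j$ are proportional to the weights in (14) with $q=e^{-\beta/2y}$. With $\zeta=\varepsilon-\beta h$ and $y_j=s/R_j^2$, this component contributes

$$\sum_{j\ge2}c_j\Big[(m_j-\tfrac12)\zeta^2-(y-y_j)h\zeta+\big(\tfrac12y^2-5yy_j+\tfrac32y_j^2\big)h^2\Big]. \tag{15}$$

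Since $\zeta$ does not depend on $j$, inequality (14) shows that replacing $m_j-\frac12$ by $\frac1{10}$ can only decrease this sum. The minimum of the resulting bracket over $\zeta$ is $-(2y^2+y_j^2)h^2$. This is at least $-\frac94y^2h^2$, because $y_j\le y/2$.

Integrate over $\nu$ and put $\Lambda=-\sum_{j\ge2}G_2^{(j)}\ge0$. For $P\le0$ we obtain

$$Q_F(\varepsilon,h)\ge\tfrac12Q_A(\varepsilon-yh,h)+\Big[\gamma U+3y^2G_2^{(1)}-\tfrac94y^2\Lambda\Big]h^2. \tag{16}$$

If $Q_A\ge0$, then $Q_A(1,0)\ge0$ gives $G_2^{(1)}\ge\Lambda-Pv\ge\Lambda$. The square bracket is therefore at least $\gamma U$.

It remains to treat $h=0$. By (14),

$$Q_F(1,0)\ge-2Pv+\tfrac12G_2^{(1)}-\tfrac25\Lambda\ge-2Pv+\tfrac1{10}G_2^{(1)}.$$

The right-hand side could vanish only for $P=G_2^{(1)}=\Lambda=0$. Then (4) would give $U=0$, which is impossible. We arrive at the third result, in which the attraction need not be weak.

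**(III)** *For the FCC lattice at $P\le0$, with any nearest-neighbor potential and any attraction (13) on all other spheres, $Q_A\ge0$ implies that $Q_F$ is positive definite. Hence $C_{44}$ vanishes neither before $B_T$ nor together with it. For $a>0$, Eqs. (7) and (16) give*

$$2vC_{44}\ge\frac{a\gamma U}{a(\kappa+y)^2+2\gamma U}. \tag{17}$$

For $C_{11}-C_{12}$, inequality (14) has the unfavorable sign. With outer spheres included, its competition with $B_T$ must be decided from (6). In the BCC lattice, the first sphere has $\lambda_E=0$ and no identity like (9) protects this coefficient, which is consistent with the result for Na [3].

The exponents estimated in [3] follow from the same forms. Along an isobar with $a>0$, both $r$ and $\Theta$ are smooth functions of $s$, and $d\Theta/ds$ is a positive multiple of $b$. At a nondegenerate maximum of $\Theta(s)$ with $\kappa\ne0$, we thus have $B_T\sim s_S-s\sim(T_S-T)^{1/2}$. A simple zero of a shear coefficient that is reached earlier, where $b>0$, is linear in $T_S-T$.

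The Einstein approximation neglects correlations between atoms, and so far only homogeneous variations have been examined. Both restrictions can be removed for a potential well that is narrow compared with $r$. We use the usual central-force model for this limit. The energy of an FCC crystal is $\sum_b\phi(x_b)$, where $x_b$ is the elongation of the nearest-neighbor bond $b$, linearized in the displacements and the strain. The work of the pressure is included in $\phi$ as a linear term.

Take a large periodic cube of $N$ atoms with a fixed center of mass, at $\Theta>0$. The trial state is now the thermal state of an arbitrary harmonic Hamiltonian, with arbitrary mean positions and covariance matrix $C$. Then

$$N\mathcal G=\sum_b\psi(x_b,s_b)+\operatorname{tr}f(C), \tag{18}$$

where $x_b$ now denotes the mean elongation and $\psi$ is the Gaussian average of $\phi$. The bond variances $s_b=(LC)_b$ are linear in $C$. In the cubic self-consistent state, the derivatives $\psi_n=\partial^n\psi/\partial x^n$ are the same on all bonds, and the trial Hamiltonian consists of springs of stiffness $\psi_2>0$.

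The Hessian $H$ of $\operatorname{tr}f(C)$ is positive, since $f''>0$. If the springs are changed by $\delta K_b$, the variances change by $\delta s=-\chi\,\delta K$, with $\chi=\frac12LH^{-1}L^{\mathsf T}$. This matrix is positive definite, because different springs give different force-constant matrices. Linear response and Wick's theorem give

$$\chi_{bb'}=\int_0^{1/\Theta}D_{bb'}(\tau)^2\,d\tau\ge0, \tag{19}$$

where $D_{bb'}(\tau)$ is the real imaginary-time correlation function of the elongations.

All bonds are equivalent, so every row of $\chi$ has the same sum $\chi_A$. For any vector $c$,

$$c\cdot\chi c=\chi_A|c|^2-\frac12\sum_{b,b'}\chi_{bb'}(c_b-c_{b'})^2. \tag{20}$$

Thus $\chi_A$ is the largest eigenvalue, and its eigenvector is uniform. This is the Perron-Frobenius argument.

To see that this eigenvalue is simple, note that $\int D_{bb'}\,d\tau=\Pi_{bb'}/\psi_2$. Here $\Pi$ is the orthogonal projector onto the elongations produced by periodic displacements. The Schwarz inequality gives $\chi_{bb'}\ge\Theta\Pi_{bb'}^2/\psi_2^2$.

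Label the elements of $\Pi$ for two bonds leaving the same atom by the angle between them. Displacing this atom along one bond gives a vector that $\Pi$ leaves unchanged, whence

$$1=\Pi_0-\Pi_{180}+2\Pi_{60}-2\Pi_{120}.$$

Counting the $3N-3$ displacements and $6N$ bonds gives $\Pi_0\le1/2$. The relation $\Pi^2=\Pi$ gives $2\Pi_{180}^2\le\Pi_0-\Pi_0^2\le1/4$. Therefore $|\Pi_{60}|$ or $|\Pi_{120}|$ exceeds $1/28$, independently of $N$.

Steps of $60^\circ$ connect the twelve bonds of an atom. So do steps of $120^\circ$, since two of them reproduce any two $60^\circ$ steps and the $60^\circ$ graph contains triangles. Hence the last sum in (20) vanishes only for uniform $c$.

The minimum of $\delta C\cdot H\delta C$ at given $\delta s=L\,\delta C$ is $\frac12\delta s\cdot\chi^{-1}\delta s$. Consequently, every variation of the cell, the mean positions and $C$ satisfies

$$N\delta^2\mathcal G\ge\sum_bW(\delta x_b,\delta s_b)+\tfrac12\,\delta s\cdot(\chi^{-1}-\chi_A^{-1})\,\delta s, \tag{21}$$

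$$W(x,s)=\psi_2x^2+\psi_3xs+\Big(\frac{\psi_4}4+\frac1{2\chi_A}\Big)s^2.$$

A uniform dilatation with the optimal $\delta C$ gives exactly $6NW$. Stability against dilatation therefore means $W\ge0$, and then all terms in (21) are nonnegative. They vanish together only if $\delta s_b$ is uniform and, since $\psi_2>0$, $\delta x_b$ is uniform as well.

For a homogeneous strain, the pattern $\mathbf n_b\cdot\hat e\,\mathbf n_b$, with $\mathbf n_b$ the bond direction, is by symmetry an eigenvector of $\chi$. Its eigenvalues $\chi_E$ and $\chi_F$ lie below $\chi_A$. By (20) and the bound on $\Pi$, the gap does not close as $N\to\infty$. Minimizing over $\delta s$ and using (5), we obtain

$$\Big\{\tfrac34B_T,\;C_{11}-C_{12},\;C_{44}\Big\}=\frac{r^2}{2v}\left(\psi_2-\frac{\psi_3^2}{\psi_4+2/\chi_{\{A,E,F\}}}\right). \tag{22}$$

The right-hand side decreases as $\chi$ increases, which completes the fourth result.

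**(IV)** *In the self-consistent phonon theory of the central-force FCC crystal, for any $\phi$, any pressure and any $\Theta>0$, classical or quantum, the first unstable variation is the uniform dilatation. No shear and no variation with a nonzero wave vector precedes or accompanies it. Up to and including the spinodal,*

$$C_{44}\ge\tfrac34B_T,\qquad C_{11}-C_{12}\ge\tfrac34B_T, \tag{23}$$

*with strict inequalities if $\psi_3\ne0$.*

In this model the Gaussian shape is not essential either. Take classical independent atoms with the density $w_0\big((\mathbf u\cdot\hat S^{-1}\mathbf u)^{1/2}\big)/\sqrt{\det\hat S}$ and an arbitrary profile $w_0$. This family contains the isotropic quartic distributions of the CUSF, and the compactly supported ones suited to hard cores.

A bond energy then depends on $\hat S$ only through $\mathbf n_b\cdot\hat S\mathbf n_b$, and the entropy is $\frac12\ln\det\hat S+\text{const}$. Assume that the averaged bond energy is twice differentiable and has positive stiffness. The potential part of each form is $\lambda$ times a common form, so

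$$Q_{E,F}=\lambda_{E,F}\,Q_A+2(1-\lambda_{E,F})\,\Theta h^2. \tag{24}$$

Variations of $w_0$ do not couple to shear, and they can only soften the dilatation further. Within this family, too, dilatation fails first.

Thus, the bulk mechanism found for Ar in [3] is not a peculiarity of the Lennard-Jones potential. In the theories considered, it is common to all nearest-neighbor FCC crystals under the conditions of (I) and (IV), while (11) and (12) determine when pressure replaces it by a shear.

The simultaneous vanishing of $B_T$ and $C_{44}$ reported for C$_{60}$ is excluded in these models at zero pressure. We have not repeated the CUSF calculation. If that coincidence is exact, it must come from effects omitted here, such as non-Gaussian corrections outside the family above or repulsion beyond the first sphere. Three-body forces, lattice defects, and the joint effect of phonon correlations and a finite well width also remain to be studied.
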